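\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbf R}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\vep}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cid}{\stackrel{d}{\rightarrow}}
\newcommand{\cip}{\stackrel{\P}{\rightarrow}}

\begin{document}
\title{Log determinant of large correlation matrices for every tail index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\R$ be the sample correlation matrix of a $p\times n$ array of independent copies of $X$, where $p/n\to\gamma\in(0,1)$. We find the fluctuations of $\log\det\R$ for regularly varying tails of index $\alpha\le3$, without assuming symmetry. For centered $X$, the limit is a non-Gaussian infinitely divisible law if $x^3\P(|X|>x)$ tends to a positive constant. For $\alpha\in[2,3)$ it is Gaussian on the scale $n^{(3-\alpha)/2+o(1)}$. For $\alpha\in(0,2)$, where $X$ need not be centered, it is Gaussian on the scale $\sqrt n$. All limit laws are explicit. We also show that, among all non-degenerate distributions, the classical logarithmic law holds exactly when $x^3\P(|X|>x)\to0$ and $\E X=0$.
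\end{abstract}
\keywords{sample correlation matrix, logarithmic determinant, heavy tails, phase transition}
\maketitle

\section{Introduction}

The Gram determinant of a family of vectors is the product of the squared distances from each vector to the span of its predecessors. Girko \cite{Girko} turned this into a method for proving central limit theorems (CLTs) for random determinants. Complete proofs of his \emph{logarithmic law} were given by Nguyen and Vu \cite{NV} for subexponential entries and by Bao, Pan and Zhou \cite{BPZ} under a fourth moment condition.

For a sample correlation matrix $\R$, the determinant gives the Gaussian likelihood ratio test of independence, so one would like to know how it reacts to heavy tails. Suppose that the $p\times n$ data matrix consists of independent copies of a centered variable $X$, and that $p/n\to\gamma\in(0,1)$. Put
\[
\mu_n=(p-n+\tfrac12)\log(1-\tfrac pn)-p+\tfrac pn,\qquad \sigma_\gamma^2=-2\log(1-\gamma)-2\gamma .
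\]
If $\E X^4<\infty$, the results of Gao, Han, Pan and Yang \cite{GHPY} give
\begin{equation}\label{loglaw}
\log\det\R-\mu_n\cid N(0,\sigma_\gamma^2).
\end{equation}
Heiny and Parolya \cite{HP} proved \eqref{loglaw} for symmetric $X$ with a regularly varying tail of index $\alpha\in(3,4)$. Within the class of regularly varying tails of index $\alpha\in(2,4]$, Li, Pan, Xie and Zhou \cite{LPXZ} identified
\begin{equation}\label{tail}
x^3\P(|X|>x)\to0,\qquad x\to\infty,
\end{equation}
as necessary and sufficient for the universal CLT for linear spectral statistics. Li, Liu, Xie and Zhou \cite{LLXZ} proved the logarithmic law under \eqref{tail} without symmetry, also for $\gamma=1$. When $p$ is very close to $n$ they relax \eqref{tail} by a logarithmic factor.

These results do not say what replaces \eqref{loglaw} when \eqref{tail} fails. It is conjectured in \cite{LPXZ} that linear spectral statistics of $\R$ obey a renormalized CLT for $\alpha\in(0,3)$, by analogy with Wigner matrices \cite{BGM,BM}. Heiny, Hu and Seo \cite{HHS} recently treated $\tr(\R^2)$ for symmetric entries. They obtain non-universal CLTs, and Poisson-type limits at a critical growth rate of $p$.

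We settle the question for the log determinant in the whole range $\alpha\in(0,3)$, find a non-Gaussian limit at $\alpha=3$, and characterize \eqref{loglaw} with no a priori assumption on the tail or the mean. For $\alpha\ge2$ the new fluctuations come from pairs of large entries in a common column. If $\E X^2=1$, entries of sizes $\sqrt{ns}$ and $\sqrt{nt}$ create a squared correlation of about $st/((1+s)(1+t))$ between their rows. The number of such pairs is of order $n^3\P(|X|>\sqrt n)^2$. For $\alpha<2$ the large entries are no longer isolated, and we recover the variance from fractional moments of the determinant.

Section~\ref{sec:main} states the results. Section~\ref{sec:diag} computes moments of weighted sums of self-normalized squares. The first three theorems are proved in Section~\ref{sec:proof}, and the case $\alpha<2$ in Section~\ref{sec:stable}. Off-diagonal terms and auxiliary estimates are handled in the appendices.

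\section{Main results}\label{sec:main}

Let $X$ be a real random variable that is not almost surely constant, and let $\X=(X_{ij})_{i\le p,j\le n}$ consist of independent copies of $X$. Set
\[
\R=\Y\Y^\top,\qquad Y_{ij}=\frac{X_{ij}}{\sqrt{X_{i1}^2+\dots+X_{in}^2}} .
\]
If row $i$ of $\X$ vanishes, which has exponentially small probability, put $Y_{ij}=n^{-1/2}$. We let $\log0=-\infty$ and always assume
\begin{equation}\label{Cg}
p=p_n,\qquad p/n\to\gamma\in(0,1).\tag{$C_\gamma$}
\end{equation}
We call $X$ regularly varying with index $\alpha$ if $\P(|X|>x)=x^{-\alpha}L(x)$ with $L$ slowly varying. No balance between the two tails is required.

\begin{theorem}\label{thm:iff}
Assume \eqref{Cg}.
\begin{enumerate}
\item[(a)] The sequence $\log\det\R-\mu_n$ is $O_\P(1)$ if and only if $\sup_{x>0}x^3\P(|X|>x)<\infty$ and $\E X=0$.
\item[(b)] The logarithmic law \eqref{loglaw} holds if and only if \eqref{tail} holds and $\E X=0$.
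\end{enumerate}
\end{theorem}

The sufficiency in (b) is essentially due to \cite{LLXZ}. To describe the limits beyond it, let $\nu_\alpha(dt)=\frac\alpha2t^{-1-\alpha/2}dt$ on $(0,\infty)$ and define
\[
J(s,t)=\log\frac{1+s+t}{(1+s)(1+t)},\qquad
\mathcal I_\alpha(h)=\frac{\gamma^2}2\iint h(J(s,t))\,\nu_\alpha(ds)\nu_\alpha(dt).
\]
Write $h_\lambda(x)=e^{\ii\lambda x}-1-\ii\lambda(e^x-1)$.

\begin{theorem}\label{thm:crit}
Assume \eqref{Cg}, $\E X=0$, $\E X^2=1$ and $x^3\P(|X|>x)\to\ell\in[0,\infty)$. Then $\log\det\R-\mu_n$ converges in distribution to the infinitely divisible law with characteristic function
\[
\lambda\mapsto\exp\big(-\tfrac12\sigma_\gamma^2\lambda^2+\ell^2\,\mathcal I_3(h_\lambda)\big).
\]
\end{theorem}

For $\ell>0$ this law has a nonzero L\'evy measure, so it is not Gaussian. Next, let $m_n$ be a median of $\log\det\R$, and for large $n$ define $a_n$ by
\begin{equation}\label{an}
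n\,\E[(X^2/a_n^2)\wedge1]=1.
\end{equation}
Then $a_n\uparrow\infty$ and $a_n^2/n=\E[X^2\wedge a_n^2]\uparrow\E X^2$.

\begin{theorem}\label{thm:mid}
Assume \eqref{Cg} and $\E X=0$. Let $X$ be regularly varying with index $\alpha\in[2,3]$, with $L(x)\to\infty$ if $\alpha=3$. Put $\theta_n=n\P(|X|>a_n)$. Then
\[
\frac{\log\det\R-m_n}{\sqrt n\,\theta_n}\cid N\big(0,\mathcal I_\alpha(x^2)\big),
\qquad
\frac{m_n-\mu_n}{n\theta_n^2}\to-\mathcal I_\alpha(e^x-1-x).
\]
\end{theorem}

If $\E X^2=1$, the scale is $\sqrt n\,\theta_n\sim n^{(3-\alpha)/2}L(\sqrt n)$. Infinite variance is allowed at $\alpha=2$.

Finally, let $\alpha\in(0,2)$ and $\rho=\alpha/2$. Let $S>0$ be the stable variable with $\E e^{-\lambda S}=e^{-\lambda^\rho}$. Define $z>0$ and the random variable $d$ by
\[
d=(1+zS)^{-1},\qquad \E d=1-\gamma .
\]
Let $(S_1,S_2)$ be the positive stable vector with
\[
\E e^{-\lambda_1S_1-\lambda_2S_2}=\exp\big(-\E(\lambda_1d+\lambda_2)^\rho\big),\qquad\lambda_1,\lambda_2\ge0,
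\]
and write $\psi=\Gamma'/\Gamma$.

\begin{theorem}\label{thm:stable}
Assume \eqref{Cg} and let $X$ be regularly varying with index $\alpha\in(0,2)$. Then $(\log\det\R-m_n)/\sqrt n\cid N(0,\sigma_{\alpha,\gamma}^2)$, where
\[
\sigma_{\alpha,\gamma}^2=\gamma\Var\log\frac{S_1}{S_2}+\Var\log d-\frac{2\gamma}\rho\big(\psi(1)-\psi(\rho)\big)>0.
\]
Moreover,
\[
\frac{m_n}n\to-\E\log d-\gamma\log z+\frac\gamma\rho\log\frac{\gamma}{e\,\Gamma(1+\rho)} .
\]
\end{theorem}

Together, the theorems cover every $\alpha>0$, provided that $L$ has a limit in $[0,\infty]$ when $\alpha=3$. In the last two theorems we give the leading asymptotics of the centering $m_n$, but not an expansion down to the scale of the fluctuations. The boundary case $\gamma=1$ is not treated.

\section{Diagonal part: Asymptotic moments}\label{sec:diag}

Throughout, $n$ is large, and $C,c>0$ are constants that may depend on $\gamma$, the law of $X$ and other fixed parameters. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $e^{-cn}$. Estimates are uniform in the row index and in the admissible deterministic weights and matrices. We write $\|\cdot\|_F$ for the Frobenius norm and $\1$ for the vector of ones. Put
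\[
\tau_*=(1-\gamma)/2,\qquad \vep=n^{-3},\qquad \delta_n=c_0n/a_n^2,
\]
where $c_0>0$ is small enough for Lemma~\ref{lem:small} and \eqref{tik} below.

Let $\xi$ be a generic row of $a_n^{-1}\X$ and $y$ the corresponding row of $\Y$, both viewed as column vectors. Set $t_j=\xi_j^2$ and $T=\sum_jt_j$. Let $t,t'$ be independent copies of $t_1$, and put $Z=t/(1+t)$ and $Z'=t'/(1+t')$. Thus $\E[t\wedge1]=1/n$ and $J(t,t')=\log(1-ZZ')$.

We say that condition (A) holds in either of the following cases.
\begin{itemize}
\item[(A1)] $\E X=0$, $\E X^2=1$ and $\sup_xx^3\P(|X|>x)<\infty$. Here put $\theta=n^{-1/2}$.
\item[(A2)] The assumptions of Theorem~\ref{thm:mid} hold. Here put $\theta=\theta_n$.
\end{itemize}
Let $b=\theta/n$. Integration of the tail in case (A1), and Karamata's theorem in case (A2), give
\begin{equation}\label{basic}
cn^{-1/2}\le\theta\to0,\qquad \delta_n=n^{o(1)},\qquad \E[t^2\wedge t^r]\le C_rb\quad(0\le r<1).
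\end{equation}
Under (A2) we have $\sqrt n\,\theta\to\infty$. If $\E X^2<\infty$, then $\delta_n\ge c$. Otherwise $\alpha=2$ and $\theta=n^{o(1)}$.

\begin{lemma}\label{lem:U}
Assume (A). Let $w_1,\dots,w_n$ be numbers with $\sum_jw_j=0$ and $|w_j|\le1/\tau_*$. Put $s_k=\sum_jw_j^k$ and $U=\sum_jw_jy_j^2$. Then, for each fixed integer $k\ge2$,
\[
\E U^k=\E[Z^k]\,s_k+o(b)\,s_2,\qquad \E[U^2T^{1/2}]\le Cb\,s_2 .
\]
\end{lemma}

\begin{proof}
Fix $r$ and let $T'=\sum_{j>r}t_j$. By Lemmas~\ref{lem:small} and \ref{lem:trunc}, $T'\cip1$, and on the w.o.p.\ event $\{T'>\delta_n\}$ all negative moments of $T'$ are bounded. For $j\le r$ we have $y_j^2\le t_j/(t_j+T')$ on this event, with equality if $r=1$. The ratio of $t/(t+T')$ to $t/(t+1)$ lies between $1$ and $1/T'$. Therefore
\[
\E y_1^{2k}=\E Z^k+o(b),\qquad \E[y_1^{2k_1}\cdots y_r^{2k_r}]\le Cn^{-r_1}b^{r_2},
\]
where $r_1$ of the $k_j$ equal $1$ and the other $r_2$ are at least $2$.

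Expand $\E U^k$ according to the partition of the $k$ factors by equal indices. The partition with one block contributes $\E[y_1^{2k}]s_k$. Consider any other partition, with $r_1$ singletons and $r_2$ larger blocks. By inclusion--exclusion, the sum of the weights over distinct indices is a linear combination of products of power sums, one for each coarser partition. Since $s_1=0$ and $|s_l|\le Cs_2$ for $2\le l\le k$, each nonzero product is $O(s_2^q)$ with $1\le q\le r_2+r_1/2$. We have $n^{-1}=o(b^{1/2})$ and $bs_2\le C\theta\to0$. Hence $n^{-r_1}b^{r_2}s_2^q=o(b)s_2$ whenever $r_1\ge1$ or $r_2\ge2$. This proves the first claim.

By exchangeability, $\E[U^2T^{1/2}]=s_2\E[(y_1^4-y_1^2y_2^2)T^{1/2}]$. With $r=1$, the variable $y_1^4T^{1/2}$ is bounded both by $(t_1^2\wedge t_1^{1/2})(1\vee T'^{-3/2})$ and by $t_1^{1/2}$. Use the first bound on $\{T'>\delta_n\}$, the second on its complement, and apply \eqref{basic}.
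\end{proof}

\section{Proof of Theorems \ref{thm:iff}, \ref{thm:crit} and \ref{thm:mid}}\label{sec:proof}

\subsection{Preliminaries}
Let $\E_i$ denote expectation given the first $i$ rows of $\X$. Let $P_i$ be the projection onto the orthogonal complement of the first $i$ rows of $\Y$, and put $\tau_i=1-i/n$. When $i$ is fixed, $d_1,\dots,d_n$ are the diagonal entries of $P_i$, and $\xi,y,T$ refer to row $i+1$. Sums over $i$ in this section and in Proposition~\ref{prop:off} run from $0$ to $p-1$.

We use the following theorem of Tikhomirov \cite{Tik}. If an $N\times k$ matrix has i.i.d.\ entries with a fixed non-degenerate law, and $N/k$ is at least a constant larger than $1$, then for large $N$ its least singular value exceeds $c\sqrt N$ with probability at least $1-e^{-cN}$. Thus, if $B'$ consists of the first $i\le p$ rows and the last $n-1$ columns of $a_n^{-1}\X$, then
\begin{equation}\label{tik}
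\lambda_{\min}(B'B'^\top)>\delta_n\quad\text{w.o.p.}
\end{equation}
In particular, $\Omega_i=\{\tr P_i=n\tau_i\}$ holds w.o.p. The inequality $\tr P_i\ge n-i$ always holds.

We have $P_{i+1}=P_i-uu^\top$, where $u=P_iy/\|P_iy\|$, or $u=0$ if $P_iy=0$. Note that $u_j^2\le d_j$. As $P_{i+1}$ is symmetric in the rows, the Efron--Stein inequality gives
\begin{equation}\label{ES}
\Var\Phi(P_{i+1})\le n\,\E\big(\Phi(P_i)-\Phi(P_{i+1})-a\big)^2
\end{equation}
for every bounded function $\Phi$ and every constant $a$.

As in \cite{BPZ,HP}, we split each perpendicular into a diagonal and an off-diagonal part:
\[
Q_{i+1}=\xi^\top P_i\xi,\qquad D_{i+1}=\sum_jd_jt_j,\qquad V_{i+1}=Q_{i+1}-D_{i+1}.
\]
The diagonal part cannot be treated by a Taylor expansion here, so we keep its logarithm. Put
\[
w_j=\frac{nd_j}{\tr P_i}-1,\qquad U_{i+1}=\sum_jw_jy_j^2,\qquad
\Lambda_{i+1}=\log\frac{D_{i+1}+\vep}{\tau_i(T+\vep)} .
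\]
We often drop the index $i+1$. Under (A), Lemma~\ref{lem:small} gives $T\ge D>\delta_n$ and $Q>\delta_n$ w.o.p., conditionally on $P_i$. On this event and $\Omega_i$,
\begin{equation}\label{LU}
\Lambda=\log(1+U)+O(n^{-2}).
\end{equation}
By Stirling's formula, $c_n:=\sum_i\log\tau_i=\mu_n+\sigma_\gamma^2/2+o(1)$. Since $\det\R=\prod_iy^\top P_iy$, we obtain under (A) that, w.o.p.,
\begin{equation}\label{dec}
\log\det\R=c_n+\sum_i\Lambda_{i+1}+\sum_i\log\frac{Q_{i+1}}{D_{i+1}}+O(n^{-1}).
\end{equation}

Let $\mathcal H$ be the class of $C^2$ functions $h:\mathbb R\to\mathbb C$ with $h(0)=h'(0)=0$ and $h''$ bounded on $(-\infty,0]$. Put
\[
I_n(h)=\tfrac12np^2\,\E h(J(t,t')).
\]
Convexity gives $|J(t,t')|\le Z'\log(1+t)$ and $|J(t,t')|\le Z\log(1+t')$. With $\omega(t)=t^2\wedge t^{1/2}$, it follows that
\begin{equation}\label{Jbound}
J(t,t')^2+J(t,t')^4\le C\omega(t)\omega(t').
\end{equation}
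Under (A2), the finite measures $b^{-1}\omega(s)\P(t\in ds)$ converge weakly on $(0,\infty)$ to $\omega\nu_\alpha$, by Karamata's theorem. In the setting of Theorem~\ref{thm:crit} they converge to $\ell\omega\nu_3$. Hence, for $h\in\mathcal H$, in these two cases respectively,
\begin{equation}\label{Ilim}
I_n(h)/(n\theta^2)\to\mathcal I_\alpha(h),\qquad I_n(h)\to\ell^2\mathcal I_3(h).
\end{equation}

The last sum in \eqref{dec} is described by Proposition~\ref{prop:off}. For the first sum we need the next result, whose proof is in Section~\ref{sec:key}.

\begin{proposition}\label{prop:key}
Assume (A).
\begin{enumerate}
\item[(i)] The variable $|\E_i\Lambda|+\E_i[\Lambda^2+\Lambda^4]$ has mean $O(\theta^2)$ and is at most $C\theta$ on $\Omega_i$. Also $\E_i[e^\Lambda-1]=O(n^{-2})$ on $\Omega_i$.
\item[(ii)] For $h\in\mathcal H$, we have $\E\big|\sum_i\E_ih(\Lambda_{i+1})-I_n(h)\big|=o(n\theta^2)$.
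\item[(iii)] $\Var\big(\sum_i\E_i\Lambda_{i+1}\big)=o(n\theta^2)$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:crit}}\label{sec:crit}
We first assume only (A1), so that $n\theta^2=1$. By \eqref{dec} and Proposition~\ref{prop:off},
\[
\log\det\R-\mu_n=F_n+o_\P(1),\qquad F_n=\sum_i\zeta_{i+1},\quad \zeta_{i+1}=\Lambda_{i+1}+V_{i+1}/\tau_i .
\]
By Propositions~\ref{prop:key}(i) and \ref{prop:off}, the martingale part of $F_n$ is bounded in $L^2$ and its predictable part in $L^1$. Thus $F_n=O_\P(1)$. We claim that
\begin{equation}\label{cf}
\E e^{\ii\lambda F_n}=\exp\big(-\tfrac12\sigma_\gamma^2\lambda^2+I_n(h_\lambda)\big)+o(1).
\end{equation}

We begin by showing that $\sum_i\E|\Lambda V|\to0$. Fix $\eta\in(0,1)$ and apply Proposition~\ref{prop:key}(ii) to $x^2$ times a smooth cutoff at scale $\eta$. Since $\E Z^{7/4}\le Cn^{-3/2}$ under (A1),
\[
\sum_i\E[\Lambda^2;|\Lambda|\le\eta]\le C\eta^{1/4}n^3(\E Z^{7/4})^2+o(1)\le C\eta^{1/4}+o(1).
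\]
Moreover, $\P(|\Lambda|>\eta)\to0$ and $nV^2$ is uniformly integrable, so $\sum_i\E[V^2;|\Lambda|>\eta]\to0$. Apply Cauchy--Schwarz on each of the two events, and let $\eta\downarrow0$.

Put $z_i=\E_ie^{\ii\lambda\zeta_{i+1}}-1$. Then $|z_i|\le C(|\E_i\Lambda|+\E_i\Lambda^2+n^{-1})$, so $\max_i|z_i|\cip0$ and $\sum_i|z_i|=O_\P(1)$. By the two propositions,
\begin{align*}
\sum_iz_i&=\sum_i\E_i[e^{\ii\lambda\Lambda}-1]+\sum_i\E_i[e^{\ii\lambda V/\tau_i}-1]+O\Big(\sum_i\E_i|\Lambda V|\Big)\\
&=I_n(h_\lambda)-\tfrac12\sigma_\gamma^2\lambda^2+o_\P(1).
\end{align*}
For an adapted array, convergence in probability of $\prod_i\E_ie^{\ii\lambda\zeta_{i+1}}$ to a nonzero constant implies convergence of $\E\exp(\ii\lambda\sum_i\zeta_{i+1})$ to that constant \cite{Jak}. Applying this along subsequences on which the bounded sequence $I_n(h_\lambda)$ converges proves \eqref{cf}. The theorem follows from \eqref{Ilim}. \qed

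\subsection{Proof of Theorem \ref{thm:mid}}
By Proposition~\ref{prop:off}, the last sum in \eqref{dec} is $o_\P(\sqrt n\,\theta)$. By Proposition~\ref{prop:key}(iii),
\[
\log\det\R-c_n-\sum_i\E\Lambda_{i+1}=\sum_i(\Lambda_{i+1}-\E_i\Lambda_{i+1})+o_\P(\sqrt n\,\theta).
\]
Part (i) gives $\sum_i(\E_i\Lambda)^2=O_\P(n\theta^3)$ and $\sum_i\E\Lambda^4=O(n\theta^2)=o((n\theta^2)^2)$. Part (ii) and \eqref{Ilim} give $(n\theta^2)^{-1}\sum_i\E_i\Lambda^2\cip\mathcal I_\alpha(x^2)$. The martingale CLT under Lyapunov's condition \cite[Corollary 3.1]{HH} now yields the stated limit, with centering $c_n+\sum_i\E\Lambda_{i+1}$.

The limit has the unique median $0$, so this centering is $m_n+o(\sqrt n\,\theta)$. Finally, (i) and (ii) give $\sum_i\E\Lambda_{i+1}=-I_n(e^x-1-x)+o(n\theta^2)$, and \eqref{Ilim} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:iff}}
Since $\R$ is invariant under scaling of $X$, both sufficiency statements were proved in Section~\ref{sec:crit}. Suppose now that $\log\det\R-\mu_n=O_\P(1)$. Write $\beta_{k_1,\dots,k_r}=\E[y_1^{k_1}\cdots y_r^{k_r}]$, $s=\sum_jy_j$ and $\kappa=\E s^2$.

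\emph{Step 1: $\kappa$ is bounded.} The matrix $\E yy^\top$ has the eigenvalue $\kappa/n$ once and the eigenvalue $\varrho/n$ with multiplicity $n-1$, where $\varrho=(n-\kappa)/(n-1)$. By Cauchy--Binet, $\E\det\R$ equals $p!$ times the $p$th elementary symmetric function of these eigenvalues. Hence
\[
e^{-c_n}\E\det\R=\varrho^{p-1}\big((1-\tfrac pn)\varrho+\tfrac pn\kappa\big)\le C(1+\kappa)e^{-c\kappa}.
\]
The left side is bounded away from zero by assumption, so $\kappa=O(1)$.

\emph{Step 2: $\beta_4=O(n^{-3/2})$.} By Step 1, $\beta_{1,1}=O(n^{-2})$. Clearly $|\beta_{2,1,1}|\le\beta_{2,2}=O(n^{-2})$. As $s^4\le ns^2$,
\[
n(n-1)(n-2)(n-3)\beta_{1,1,1,1}=\E\Big[s^4-6s^2+3+8s\sum_jy_j^3-6\sum_jy_j^4\Big]=O(n).
\]
The off-diagonal part $A$ of $P_i$ has operator norm at most $1$. Thus $\|A\|_F^2$, $\|A\1\|^2$ and $|\1^\top A\1|$ are at most $n$, and
\begin{align*}
\E_i(y^\top Ay)^2&=2\beta_{2,2}\|A\|_F^2+4\beta_{2,1,1}(\|A\1\|^2-\|A\|_F^2)\\
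&\quad+\beta_{1,1,1,1}\big((\1^\top A\1)^2-4\|A\1\|^2+2\|A\|_F^2\big)=O(n^{-1}),\\
\E_i\sum_jy_j^2(Ay)_j^2&=\beta_{2,2}\|A\|_F^2+\beta_{2,1,1}(\|A\1\|^2-\|A\|_F^2)=O(n^{-1}).
\end{align*}
Let $q_i=y^\top P_iy$ and $\mathcal S_i=\sum_j(d_j-\tr P_i/n)^2$. We obtain
\begin{equation}\label{varq}
\E_iq_i=\tr P_i/n+O(n^{-1}),\qquad \Var_iq_i\ge\tfrac12(\beta_4-\beta_{2,2})\mathcal S_i-C/n .
\end{equation}

Suppose that $n^{3/2}\beta_4\to\infty$ along a subsequence. Put $N_j=\sum_{k\le i+1}(Y_{kj}^2-1/n)$, so that $\sum_jN_j=0$ and $\E\sum_jN_j^2\le(i+1)n\beta_4$. Use the symmetry of $P_{i+1}$ in the rows, and then $u_j^2\ge(P_iy)_j^2\ge\frac12d_j^2y_j^2-(Ay)_j^2$ and $\sum_jd_j^2\ge\tau_*^2n$. This gives
\[
-\E\sum_j(P_{i+1})_{jj}N_j=(i+1)\,\E\sum_ju_j^2(y_j^2-1/n)\ge c(i+1)n\beta_4 .
\]
By Cauchy--Schwarz, $\E\mathcal S_{i+1}\ge c(i+1)n\beta_4$. Since $|\mathcal S_{i+1}-\mathcal S_i|\le C$, \eqref{ES} gives $\Var\mathcal S_{i+1}\le Cn$. So $\sum_i\mathcal S_i$ has mean at least $cn^3\beta_4$ and standard deviation $O(n^{3/2})=o(n^3\beta_4)$. By \eqref{varq}, $\sum_i\Var_iq_i\cip\infty$.

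For a random variable $q\in[0,1]$ we have $(\E\sqrt q)^2=\E q-\Var\sqrt q\le(\E q)e^{-\Var q/4}$. Therefore $\prod_i(q_i/\E_iq_i)^{1/2}e^{\Var_iq_i/8}$ has mean at most $1$. Together with \eqref{varq}, this yields
\[
\log\det\R\le c_n-\tfrac14\sum_i\Var_iq_i+O_\P(1),
\]
which contradicts our assumption.

\emph{Step 3: the tail and the mean.} By \eqref{an},
\[
\P\Big(\sum_{j\ge2}t_j\le4\Big)\ge\P\Big(\max_{j\ge2}t_j\le1\Big)-\P\Big(\sum_j(t_j\wedge1)>4\Big)\ge e^{-1}-\tfrac14 .
\]
Hence $\pi_n:=\P(|X|>a_n)\le C\beta_4=O(n^{-3/2})$. The sequence $K_n=\E[X^2\wedge a_n^2]=a_n^2/n$ satisfies
\[
K_{n+1}-K_n\le(a_{n+1}^2-a_n^2)\pi_n=\big((n+1)(K_{n+1}-K_n)+K_n\big)\pi_n .
\]
So eventually $K_{n+1}\le(1+2\pi_n)K_n$, and $K_n$ is bounded. Thus $\E X^2<\infty$, $a_n^2\sim n\E X^2$ and $\sup_xx^3\P(|X|>x)<\infty$. The law of large numbers gives $\kappa/n\to(\E X)^2/\E X^2$, so $\E X=0$. This proves (a).

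If \eqref{loglaw} holds, we may assume (A1) by part (a). Then \eqref{cf} forces $n^3\E[1-\cos(\lambda J(t,t'))]\to0$ for every $\lambda$. Integrating over $\lambda\in[0,1]$, with domination from \eqref{Jbound}, gives $n^3\E[J(t,t')^2\wedge1]\to0$. As $|J|\ge\log(4/3)$ on $\{t,t'>1\}$, we get $n^{3/2}\pi_n\to0$, which is \eqref{tail}. \qed

\subsection{Proof of Proposition \ref{prop:key}}\label{sec:key}
We write $s_k=\sum_jw_j^k$ for the power sums at step $i$.

(i) By \eqref{basic}, $\E T^{1/2}\le C$. With Lemma~\ref{lem:small}, this bounds all conditional moments of $\Lambda$. Also $\Lambda\le\log(1/\tau_*)$. Work on $\Omega_i$. Since $\E_iU=0$, \eqref{LU} gives $\E_i[e^\Lambda-1]=O(n^{-2})$, and hence $|\E_i\Lambda|\le C\E_i\Lambda^2+O(n^{-2})$. On $\{D\ge\tau_*/2\}$,
\[
\log^2(1+U)+\log^4(1+U)\le CU^2(1+U)^{-1/2}\le CU^2T^{1/2}.
\]
The complement has conditional probability at most $e^{-c/\theta}$, by Lemma~\ref{lem:trunc}. Lemma~\ref{lem:U} and Cauchy--Schwarz thus give $\E_i[\Lambda^2+\Lambda^4]\le C(bs_2+\theta^2)$. Finally, $s_2\le Cn$ always, and $\E s_2=O(n\theta)$ by Lemma~\ref{lem:col}.

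(ii) Fix $k\ge2$. By Lemma~\ref{lem:col}, $\E s_k=ni\,\E(-Z)^k+o(n\theta)$. When $P_i$ is replaced by $P_{i+1}$, the function $\sum_j(d_j/\tau_{i+1}-1)^k$ changes by at most $C\Xi$ on $\Omega_i$, where $\Xi$ is defined in Lemma~\ref{lem:Xi}. That lemma and \eqref{ES} show that $\Var s_k=o(n)=o(n^2\theta^2)$ at every step. Summing Lemma~\ref{lem:U} over $i$ gives
\[
\sum_i\E_if(U_{i+1})=\tfrac12np^2\,\E f(-ZZ')+o(n\theta^2)\quad\text{in }L^1
\]
for $f(x)=x^k$. Both sides are $O(n\theta^2)$ in $L^1$ when $k=2$. By the Weierstrass theorem, the relation extends to $f(x)=x^2g(x)$ with $g$ continuous on $[-1,1/\tau_*]$.

By \eqref{LU}, this proves (ii) for $h\in\mathcal H$ vanishing near $-\infty$. For general $h\in\mathcal H$, a smooth cutoff below $-M$ changes both sides by $O(M^{-2}n\theta^2)$ in $L^1$, by the fourth moment bounds in (i) and \eqref{Jbound}. Let $M\to\infty$.

(iii) Up to a deterministic constant, $\E_i\Lambda$ equals
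\[
\Phi(d_1,\dots,d_n)=\E\log\Big(\vep+\sum_jd_jt_j\Big),
\]
where the expectation is over the $t_j$ only. Consider any vector in $[0,1]^n$ with $\sum_jd_j\ge n-p$. On such vectors $\Phi$ is bounded. Coordinates equal to zero are omitted in what follows.

We have $\partial_j\Phi=\E[t_j/(\vep+D)]$. Let $D'$ be $D$ with $t_j$ and $t_k$ interchanged. Symmetrization gives
\[
|\partial_j\Phi-\partial_k\Phi|=\frac{|d_j-d_k|}2\,\E\frac{(t_j-t_k)^2}{(\vep+D)(\vep+D')}
\le C|d_j-d_k|\,\E\frac{t^2}{(1+d_jt)(1+d_kt)} .
\]
Here we used $(t_j-t_k)^2\le t_j^2+t_k^2$ and the negative moments of $\vep+\sum_{l\ne j,k}d_lt_l$. The last expectation is at most $d_j^{-1/16}d_k^{-1}\E[t^2\wedge t^{15/16}]$. Moreover, $\sum_kd_k\partial_k\Phi=\E[D/(\vep+D)]=1+O(\vep)$. Averaging over $k$ with weights $d_k$, we find
\[
\Big|\partial_j\Phi-\frac1{\sum_kd_k}\Big|\le Cb\,d_j^{-1/16}\,\frac1n\sum_k|d_j-d_k|+C\vep .
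\]
Integrate this along the segment $(d_j-su_j^2)_{j}$, $0\le s<1$, using $d_j-su_j^2\ge(1-s)d_j$. On $\Omega_{i+1}$ we get
\[
\Big|\Phi(P_i)-\Phi(P_{i+1})-\log\frac{n-i}{n-i-1}\Big|\le Cb\,\Xi+C\vep .
\]
By \eqref{ES} and Lemma~\ref{lem:Xi}, $\Var\Phi(P_{i+1})=o(nb^2)=o(\theta^2/n)$. Summing the standard deviations proves (iii). \qed

\section{Proof of Theorem \ref{thm:stable}}\label{sec:stable}

The use of a Doob martingale on the scale $\sqrt n$ follows \cite{BGM}. Stable fixed point equations for resolvent entries appear in \cite{BDG,BCC}. Here we derive such an equation under a law tilted by a power of the determinant, in the spirit of the replica method.

\subsection{Preliminaries}
Multiply $a_n$ by a constant so that $n\P(t>s)\to s^{-\rho}/\Gamma(1-\rho)$. Then $T\cid S$, and Lemma~\ref{lem:small} remains valid. For a matrix $B$, put
\[
\mathcal D(B)=\det(BB^\top+\vep I),\qquad P(B)=I-B^\top(BB^\top+\vep I)^{-1}B=\vep(B^\top B+\vep I)^{-1}.
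\]
The matrix $P(B)$ lies between the projection onto $\ker B$ and $I$. Appending a row $\xi$ multiplies $\mathcal D(B)$ by $\vep+\xi^\top P(B)\xi$. It lowers $P(B)$ by a positive semidefinite matrix of rank at most one, hence of trace at most one. Let $B$ be deterministic, with at most $p$ rows and between $n-2$ and $n$ columns. Lemmas~\ref{lem:qf} and \ref{lem:small} give
\begin{equation}\label{mom}
c_r\le\E(\vep+\xi^\top P(B)\xi)^r\le C_r,\qquad -\infty<r\le\rho/2 .
\end{equation}
The lower bounds follow from the upper bounds by Jensen's inequality.

Let $B_i$ consist of the first $i$ rows of $a_n^{-1}\X$, and let $T_i$ be the squared norm of row $i$. Define
\[
F_\chi=\log\mathcal D(B_p)-\chi\sum_{i=1}^p\log(\vep+T_i),\qquad\chi\in\{0,1\}.
\]
The diagonal entries of $(B_pB_p^\top)^{-1}$ are the reciprocal squared distances from each row to the span of the others. So Lemma~\ref{lem:small} gives
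\[
|F_1-\log\det\R|\le\vep\tr(B_pB_p^\top)^{-1}+\vep\sum_{i=1}^pT_i^{-1}=O_\P(n\vep).
\]

\begin{proposition}\label{prop:mart}
Let $\chi\in\{0,1\}$ and $\Delta_i=(\E_i-\E_{i-1})F_\chi$. Then $\E_{i-1}e^{c|\Delta_i|}\le C$. For every $\delta>0$ there is $c_\delta>0$ such that, for large $n$,
\[
\P\Big(\Big|\sum_{i=1}^p\E_{i-1}\Delta_i^2-\Var F_\chi\Big|>\delta n\Big)\le2e^{-c_\delta n}.
\]
\end{proposition}

For $0\le q\le\rho/6$ and $\zeta\ge0$, let $\mathsf m_{q,\zeta}$ be the law of $d=(1+\zeta S)^{-1}$ after reweighting by $(1+\zeta S)^q$. Denote its expectation by $\langle\cdot\rangle$. For $\zeta>0$,
\[
\zeta\,\partial_\zeta\langle d\rangle=-\langle d(1-d)\rangle-q\big(\langle d^2\rangle-\langle d\rangle^2\big)<0 .
\]
Thus $\langle d\rangle$ decreases strictly from $1$ to $0$. For $x\in(0,1)$, the equation $\langle d\rangle=1-x$ has a unique solution $\zeta=z(q,x)$, which is smooth in $(q,x)$. Note that $z(0,\gamma)=z$.

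\begin{proposition}\label{prop:cav}
Let $0\le q\le\rho/6$, $i\le p$ and $i/n\to x\in(0,\gamma]$. Reweight the law of $B_i$ by $\mathcal D(B_i)^q$. Under this law, the empirical distribution of the diagonal entries of $P(B_i)$ converges weakly in probability to $\mathsf m_{q,z(q,x)}$.
\end{proposition}

\subsection{Derivation of the theorem}
\emph{Step 1: fractional moments.} Let $0<q\le\rho/6$ and $i/n\to x\in(0,\gamma]$. Proposition~\ref{prop:cav} and Lemma~\ref{lem:qf} give
\[
\frac{\E\mathcal D(B_{i+1})^q}{\E\mathcal D(B_i)^q}\to\E[S^q]\,\langle d^\rho\rangle^{q/\rho},\qquad\zeta=z(q,x).
\]
By \eqref{mom}, these ratios are bounded above and away from zero.

The L\'evy measure of $S$ gives the identity
\[
\E[Sf(S)]=\frac\rho{\Gamma(1-\rho)}\int_0^\infty s^{-\rho}\,\E f(S+s)\,ds,\qquad f\ge0 .
\]
Taking $f(s)=\zeta(1+\zeta s)^{q-1}$ and evaluating a beta integral yields
\begin{equation}\label{beta}
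x=\langle1-d\rangle=\zeta^\rho\,\frac{\rho\,\Gamma(\rho-q)}{\Gamma(1-q)}\,\langle d^\rho\rangle .
\end{equation}
Let $K(q,s)=\log\E(1+e^sS)^q$. At $s=\log z(q,x)$ we have $\partial_sK=qx$. Hence $K(q,s)-qxs$, viewed as a function of $x$, has derivative $-qs$. By \eqref{beta} it tends to $0$ as $x\downarrow0$. Bounded convergence now gives $n^{-1}\log\E e^{qF_0}\to\phi(q)$, where
\[
\phi(q)=\gamma\log\E S^q+\frac{q\gamma}\rho\log\frac{\gamma\,\Gamma(1-q)}{e\rho\,\Gamma(\rho-q)}+K(q,s_q)-q\gamma s_q,\qquad s_q=\log z(q,\gamma).
\]

Locally uniformly in $s$, we have $K(q,s)=qk_1(s)+q^2k_2(s)/2+O(q^3)$, where $k_1$ and $k_2$ are the mean and variance of $\log(1+e^sS)$. Also $s_q=s_0+O(q)$ and $k_1'(s_0)=\gamma$. With $d=(1+zS)^{-1}$ from now on, this gives $\phi(q)=q\phi_1+q^2\phi_2/2+O(q^3)$, where
\begin{align*}
\phi_1&=\gamma\E\log S+\frac\gamma\rho\log\frac\gamma{e\,\Gamma(1+\rho)}-\E\log d-\gamma\log z,\\
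\phi_2&=\gamma\Var\log S-\frac{2\gamma}\rho\big(\psi(1)-\psi(\rho)\big)+\Var\log d .
\end{align*}

\emph{Step 2: mean and variance of $F_0$.} By \eqref{mom} and Proposition~\ref{prop:mart}, both are $O(n)$. Let $M=F_0-\E F_0$ and $\mathcal E=e^{qM}/\prod_i\E_{i-1}e^{q\Delta_i}$. Then $\E\mathcal E=1$ and $\mathcal E\le e^{qM}$. For small $q>0$,
\[
\log\E_{i-1}e^{q\Delta_i}=\tfrac12q^2\E_{i-1}\Delta_i^2+O(q^3),\qquad \E e^{2qM}\le e^{Cq^2n}.
\]
Fix $\delta>0$, and take $q$ so small that $Cq^2<c_\delta$. By Cauchy--Schwarz, the exceptional event in Proposition~\ref{prop:mart} contributes $o(1)$ to both $\E e^{qM}$ and $\E\mathcal E$. Off that event,
\[
e^{qM}=\mathcal E\exp\big(\tfrac12q^2\Var F_0+O(\delta q^2n+q^3n)\big).
\]
Consequently,
\[
\limsup_{n\to\infty}\Big|\phi(q)-q\,\frac{\E F_0}n-\frac{q^2}2\,\frac{\Var F_0}n\Big|\le C(\delta q^2+q^3).
\]
Pass to any subsequence along which $\E F_0/n$ and $\Var F_0/n$ converge. Letting $q\downarrow0$ and then $\delta\downarrow0$ identifies the limits. Thus $\E F_0/n\to\phi_1$ and $\Var F_0/n\to\phi_2$.

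\emph{Step 3: row normalization.} Let $\xi$ be the last row and $Q=\xi^\top P(B_{p-1})\xi$. Proposition~\ref{prop:cav} with $q=0$, and Lemma~\ref{lem:qf} with $A=\lambda_1P(B_{p-1})+\lambda_2I$, give $(Q,T)\cid(S_1,S_2)$. By \eqref{mom}, the joint moments of $\log(\vep+Q)$ and $\log(\vep+T)$ converge too. The variable $F_0-\log(\vep+Q)$ is independent of $\xi$. By symmetry in the rows,
\[
\Var F_1=\Var F_0+p\Big(\Var\log\frac{\vep+Q}{\vep+T}-\Var\log(\vep+Q)\Big).
\]
Now $S_1$ is distributed as $(\E d^\rho)^{1/\rho}S$, and $S_2$ as $S$. Therefore
\[
\Var F_1/n\to\sigma_{\alpha,\gamma}^2,\qquad \E F_1/n\to\phi_1-\gamma\E\log S .
\]

\emph{Step 4: positivity.} Let $l=\log((\vep+Q)/(\vep+T))$. For small $\eta>0$, consider the event $E=\{T\ge1,\ \max_jy_j^2>1-\eta\}$ for the last row. We have
\[
\P(E)\ge n\P(t>1/\eta)\,\P\Big(\sum_{j\ge2}t_j\le1\Big)\ge c_\eta .
\]
On $E$, $l\le\log(P(B_{p-1})_{jj}+4\sqrt\eta)$, where $j$ is the maximizing index. This index is independent of $B_{p-1}$. For small $\eta$, the strict Jensen inequality gives
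\[
\limsup_n\E[l\mid E]\le\E\log(d+4\sqrt\eta)<\rho^{-1}\log\E d^\rho=\lim_n\E l .
\]
So $\Cov(F_1,1_E)=\Cov(l,1_E)$ stays away from zero. The corresponding indicators for the $p$ rows are independent, and Bessel's inequality gives $\Var F_1\ge cn$.

Proposition~\ref{prop:mart} and the martingale CLT now show that $(F_1-\E F_1)/\sqrt n\cid N(0,\sigma_{\alpha,\gamma}^2)$. In particular $m_n=\E F_1+o(\sqrt n)$, and the theorem follows. \qed

\subsection{Proof of Proposition \ref{prop:mart}}
Let $\xi$ be row $i$, and let $P=P(B)$, where $B$ consists of the other $p-1$ rows. Then $\Delta_i=(\E_i-\E_{i-1})l$ with
\[
l=\log(\vep+\xi^\top P\xi)-\chi\log(\vep+T).
\]
The exponential moment bound follows from \eqref{mom} and Jensen's inequality.

For $\eta\in(0,1)$, put $\hat t_j=t_j\wedge\eta^{-1}$ and
\[
l^\eta=\log\Big(\eta+\sum_jP_{jj}\hat t_j\Big)-\chi\log(\vep+T).
\]
We have $\limsup_n\P(\max_jt_j>1/\eta)\le C\eta^\rho$. So, by Lemmas~\ref{lem:qf} and \ref{lem:small}, $l-l^\eta\to0$ in probability as $n\to\infty$ and then $\eta\downarrow0$, uniformly in $B$. The same lemmas bound the conditional fourth moments of $l$ and $l^\eta$ uniformly. Hence we can fix $\eta$ such that, for large $n$, the conditional variance $v_i=\Var_{i-1}(\E_il^\eta)$ always satisfies $|v_i-\E_{i-1}\Delta_i^2|\le\delta/4$.

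Replacing one of the first $i-1$ rows changes the diagonal of $P$ by at most $2$ in $\ell^1$. It therefore changes $\E_il^\eta$ by at most $\eta^{-1}\sum_j\pi_j\hat t_j$, where the $\pi_j\ge0$ do not depend on $\xi$ and $\sum_j\pi_j\le2$. Both versions of $\E_il^\eta$ are bounded in absolute value by
\[
W=|\log\eta|+\sum_j\hat t_j+|\log(\vep+T)| .
\]
This is a symmetric function of the coordinates of $\xi$, and $\E W^2\le C_\eta$. Thus $\E[\hat t_j(1+W)]\le C_\eta/n$, and $v_i$ changes by at most $C_\eta/n$.

It follows that $\sum_iv_i$ has bounded differences $C_\eta$ in the rows. By McDiarmid's inequality it is within $\delta n/2$ of its mean, except with probability $2e^{-c_\delta n}$. Since $\Var F_\chi=\sum_i\E\Delta_i^2$, the claim follows. \qed

\subsection{Proof of Proposition \ref{prop:cav}}
Write $B_i=(v_1,v_2,B')$, where $v_1,v_2$ are the first two columns. Put $G=(B'B'^\top+\vep I)^{-1}$ and $N=(v_j^\top Gv_k)_{j,k\le2}$. Then $\mathcal D(B_i)=\mathcal D(B')\det(I+N)$, and the upper left $2\times2$ block of $P(B_i)$ is $(I+N)^{-1}$.

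Let $\P'$ be the law reweighted by $\mathcal D(B')^q$ only. Under $\P'$, the columns $v_1,v_2$ keep their original joint law and are independent of $G$. We check that $G$ satisfies the hypotheses of Lemma~\ref{lem:qf} under $\P'$.

Given the other rows, the first row of $B'$ is reweighted by $G_{11}^{-q}$, and $G_{11}^{-1}$ has the form in \eqref{mom}. So all moments of $G_{11}$ are bounded.

Next, condition on rows $3,\dots,i$ of $B'$, and let $P$ be the matrix $P(\cdot)$ formed from them. The first two rows $\xi^{(1)},\xi^{(2)}$ are reweighted by $(\det H)^q$, where
\[
H_{kl}=\vep1_{\{k=l\}}+\xi^{(k)\top}P\xi^{(l)},\qquad G_{12}=-H_{12}/\det H .
\]
By two applications of \eqref{mom}, the normalized density is bounded in $L^2$. Before reweighting, $H_{12}\cip0$ by Lemma~\ref{lem:qf}, and $1/\det H=O_\P(1)$, uniformly in $P$. As $|G_{12}|\le G_{11}+G_{22}$, we conclude that $\E'|G_{12}|\to0$.

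We also have $\E'G_{12}\le0$. Indeed, $(1-s)^{q-1}=\sum_kb_ks^k$ with $b_k\ge0$, so for fixed $P$,
\[
\E\big[H_{12}(\det H)^{q-1}\big]=\sum_{k\ge0}b_k\Big\|\E\big[H_{11}^{q-1-k}(P^{1/2}\xi^{(1)})^{\otimes(2k+1)}\big]\Big\|^2\ge0 .
\]
The interchange of sum and expectation is justified because the absolute series is at most $\vep^{-1}(\det H)^q$. By exchangeability, $\E'\1^\top G\1\le\E'\tr G\le Cn$. All hypotheses of Lemma~\ref{lem:qf} now hold.

Pass to a subsequence along which the tight variables $(n^{-1}\sum_kG_{kk}^\rho)^{1/\rho}$ converge in law under $\P'$ to some $\zeta\ge0$. Then $N\cid\diag(\zeta S,\zeta S')$, where $\zeta,S,S'$ are independent and $S'$ is a copy of $S$. By Lemma~\ref{lem:qf}(a), the remaining weight $\det(I+N)^q\ge1$ is bounded in $L^{3/2}$. Hence, under the fully reweighted law, the first two diagonal entries $(d_1,d_2)$ of $P(B_i)$ converge in law to
\[
\int\mathsf m_{q,\zeta}\otimes\mathsf m_{q,\zeta}\ \pi(d\zeta)
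\]
for some probability measure $\pi$ on $[0,\infty)$.

The argument for $G_{11}$ also bounds the mean of $n^{-1}\tr(B_iB_i^\top+\vep I)^{-1}$ under this law. Therefore
\[
\frac1n\sum_jd_j=1-\frac in+\frac\vep n\tr(B_iB_i^\top+\vep I)^{-1}\cip1-x .
\]
By exchangeability of the columns, $\int\langle d\rangle\,d\pi=1-x$ and $\int\langle d\rangle^2d\pi=(1-x)^2$. So $\pi$ is the point mass at $z(q,x)$, for every subsequence. Thus $d_1,d_2$ are asymptotically independent with the asserted law. Exchangeability and Chebyshev's inequality complete the proof. \qed

\appendix
\section{Off-diagonal part of a quadratic form}

Asymmetry is handled below by a Laplace transform, a device used for self-normalized sums in \cite{GGM}.

\begin{proposition}\label{prop:off}
Assume (A), and use the notation of Section~\ref{sec:proof}. If $\E X^2<\infty$, then $\E_iV=0$, $\E_iV^2\le C/n$, the variables $nV^2$ are uniformly integrable, and
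\[
\sum_i\frac{\E_iV_{i+1}^2}{\tau_i^2}\cip\sigma_\gamma^2,\qquad
\sum_i\log\frac{Q_{i+1}}{D_{i+1}}=\sum_i\frac{V_{i+1}}{\tau_i}-\frac{\sigma_\gamma^2}2+o_\P(1).
\]
If $\E X^2=\infty$, then $\sum_i\log(Q_{i+1}/D_{i+1})=O_\P(n^{o(1)})$.
\end{proposition}

\begin{proof}
The triangle inequality gives $Q\le(\sum_j|\xi_j|\sqrt{d_j})^2\le nD$, so $|V|\le nD$. Put
\[
W=V\int_0^{n/2}e^{-sD}ds .
\]
Then $|W|\le n$, and $|W-V/D|\le ne^{-n\delta_n/2}$ on $\{D>\delta_n\}$.

For $s\le n/2$, let $\varphi_j=\E_ie^{-sd_jt_j}$ and $g_j=\E_i[\xi_je^{-sd_jt_j}]$. Since $\E[t\wedge1]=1/n$, we have $\varphi_j\ge1/2$. By $\E X=0$, Cauchy--Schwarz and \eqref{basic},
\[
|g_j|\le(1+s)\E[t^{1/2}(t\wedge1)]\le C(1+s)\sqrt\theta/n .
\]
The off-diagonal part of $P_i$ has norm at most $1$, so
\[
|\E_i[Ve^{-sD}]|=\E_i[e^{-sD}]\,\Big|\sum_{j\ne k}(P_i)_{jk}\frac{g_jg_k}{\varphi_j\varphi_k}\Big|\le C(1+s)^2\,\frac\theta n\,\E_ie^{-sD}.
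\]
Integrating in $s$ and using Lemma~\ref{lem:small} gives $|\E_iW|\le C\theta/n$.

Suppose that $\E X^2<\infty$. Then $n\E t\to1$ and $\E_iV^2=2(\E t)^2(\tr P_i-\sum_jd_j^2)$. By Lemma~\ref{lem:col},
\[
\sum_i\E_iV^2/\tau_i^2=\frac2n\sum_i(\tau_i^{-1}-1)+o_\P(1)\cip\sigma_\gamma^2 .
\]
Split $X$ into a bounded centered part and a centered part of $L^2$ norm at most $\eta$. This splits $\sqrt nV$ into a term bounded in $L^4$ and a term of $L^2$ norm $O(\eta)$. For the first term we use $\E(x^\top Ax)^4\le C\|A\|_F^4$, valid for a matrix $A$ with zero diagonal and bounded independent centered $x_j$. Thus $nV^2$ is uniformly integrable. It follows that $\max_i|V_{i+1}|\cip0$ and, by truncation, that $\sum_iV^2/\tau_i^2\cip\sigma_\gamma^2$.

Since $\delta_n\ge c$ and $D-\tau_i\cip0$, uniform integrability also gives $\E(W-V/\tau_i)^2=o(1/n)$. The event $\{D\le\delta_n\}$ is harmless here, because $|W|+|V|\le Cn$ on it. Together with $|\E_iW|\le C\theta/n$, this shows that $\sum_i(W-V/\tau_i)\cip0$ and $\sum_iW^2\cip\sigma_\gamma^2$. A second order expansion of $\log(1+V/D)$ finishes this case.

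If $\E X^2=\infty$, then Lemma~\ref{lem:trunc}(b) and $|W|\le n$ give $\E W^2\le n^{-1+o(1)}$ and $\sum_iV^2=O_\P(n^{o(1)})$. Hence $\sum_iW=O_\P(n^{o(1)})$. Finally, $|\log(Q/D)-V/D|\le V^2/\delta_n^2$ w.o.p.
\end{proof}

For related results on self-normalized quadratic forms with $\alpha<2$, see \cite{DHY}. We need a version that allows matrices of unbounded norm.

\begin{lemma}\label{lem:qf}
In the setting of Section~\ref{sec:stable}, let $A=A_n$ be random positive semidefinite matrices of size at most $n$ such that
\[
\E\sum_jA_{jj}^2+\E\,\1^\top A\1=O(n),\qquad \E\sum_{j,k}|A_{jk}|=o(n^2).
\]
Let $\xi,\tilde\xi$ be vectors of i.i.d.\ copies of $X/a_n$, independent of each other and of $A$. Then:
\begin{enumerate}
\item[(a)] $\E(\xi^\top A\xi)^{\rho/2}=O(1)$;
\item[(b)] $\xi^\top A\xi-\sum_jA_{jj}t_j\cip0$ and $\xi^\top A\tilde\xi\cip0$;
\item[(c)] $\E[e^{-\lambda\sum_jA_{jj}t_j}\mid A]-\exp(-\lambda^\rho n^{-1}\sum_jA_{jj}^\rho)\cip0$ for each $\lambda\ge0$.
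\end{enumerate}
In particular, these statements hold uniformly over deterministic matrices $0\le A\le I$.
\end{lemma}

\begin{proof}
For $\eta\in(0,1]$, write $\xi=\xi^-+\xi^+$, where $\xi^-$ retains the entries with $t_j\le\eta$. Karamata's theorem gives $\limsup_nn\E[t;t\le\eta]\le C\eta^{1-\rho}$. For every $\eta'\in(0,\eta)$,
\[
n(\E\xi_1^-)^2\le2n\E[t;t\le\eta']+2n\P(t>\eta')^2,
\]
so $n(\E\xi_1^-)^2\to0$. Therefore
\begin{equation}\label{smallpart}
\E\|A^{1/2}\xi^-\|^2+\E\sum_jA_{jj}(\xi_j^-)^2\le C\eta^{1-\rho}+o(1).
\end{equation}
For $\eta=1$, subadditivity gives $\E\|A^{1/2}\xi^+\|^\rho\le\sum_j\E A_{jj}^{\rho/2}\,\E[t^{\rho/2};t>1]=O(1)$. This proves (a).

By (a), \eqref{smallpart} and Cauchy--Schwarz, it suffices to prove (b) for $\xi^+$ and $\tilde\xi^+$ with $\eta$ fixed. The largest entry of the two vectors is tight. On the event that all entries are bounded by $M$, both expressions in (b) have absolute mean at most $C_{\eta,M}n^{-2}\E\sum_{j,k}|A_{jk}|\to0$.

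For (c), the functions $f_n(s)=n(1-\E e^{-st})$ converge to $s^\rho$ locally uniformly and satisfy $f_n(s)\le C(1+s)$. The conditional expectation equals $\prod_j(1-f_n(\lambda A_{jj})/n)$. The claim follows because $n^{-1}\sum_jA_{jj}^2=O_\P(1)$.
\end{proof}

\section{Additional technical lemmas}

The use of the Brascamp--Lieb inequality for small ball probabilities of projections is taken from \cite{RV}.

\begin{lemma}\label{lem:small}
Let $X$ have finite variance or be regularly varying with index in $(0,2]$. Let $W=\xi^\top P\xi$ for an orthogonal projection with $\tr P\ge\tau_*n$, or let $W=\sum_jd_j(t_j\wedge1)$ with $d_j\in[0,1]$ and $\sum_jd_j\ge\tau_*n$. If $c_0$ is small enough, then for every $k>0$,
\[
\P(W\le\delta_n)\le e^{-cn},\qquad \E[W^{-k};W>\delta_n]+\E(W+\vep)^{-k}\le C_k .
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{lap}
\E e^{-\lambda W}\le\exp(-cn\E[\lambda t\wedge1]),\qquad1\le\lambda\le a_n^2 .
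\end{equation}
For the weighted sum, this follows from $1-e^{-\lambda d_j(t\wedge1)}\ge cd_j(\lambda t\wedge1)$.

For the projection, put $d_j=P_{jj}$, and let $v_j$ be the $j$th column of $P$ divided by $\sqrt{d_j}$, omitting zero columns. These are unit vectors with $\sum_jd_jv_jv_j^\top=P$. The geometric Brascamp--Lieb inequality \cite{Ball} states that
\[
\E\prod_jf_j(v_j^\top g)^{d_j}\le\prod_j(\E f_j(g_1))^{d_j}
\]
for $f_j\ge0$ and a standard Gaussian vector $g$. Let $\varphi$ be the characteristic function of $\xi_1$. Using $|\varphi|\le|\varphi|^{d_j}$, this inequality and Cauchy--Schwarz, we get
\[
\E e^{-\lambda W}\le\E\prod_j\big|\varphi(\sqrt{2\lambda d_j}\,v_j^\top g)\big|
\le\prod_j\big(\E e^{-\lambda d_j(\xi_1-\xi_2)^2}\big)^{d_j/2}.
\]
Since $\sum_jd_j^2\ge\tau_*^2n$, the right side is at most $\exp(-cn\E[\lambda(\xi_1-\xi_2)^2\wedge1])$.

Let $X'$ be an independent copy of $X$ and $m$ a median of $X$. For $0<s\le1$, the quantity $\E[s(X-X')^2\wedge1]$ is at least $\frac12\E[s(X-m)^2\wedge1]$ by symmetrization, and at least $cs$ by non-degeneracy. It is therefore at least $c\E[sX^2\wedge1]$, which proves \eqref{lap}.

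Markov's inequality with $\lambda=a_n^2$ gives the first assertion. The function $x\mapsto\E[(X^2/x^2)\wedge1]$ is positive, continuous and regularly varying with negative index. So Potter's bound gives $n\E[\lambda t\wedge1]\ge c\lambda^c$ for $1\le\lambda\le a_n^2$. Taking $\lambda=1/s$, we obtain $\P(W\le s)\le\exp(1-cs^{-c})$ for $a_n^{-2}\le s\le1$. The moment bounds follow, since $\delta_n\ge a_n^{-2}$ and $\vep^{-k}e^{-cn}\to0$.
\end{proof}

\begin{lemma}\label{lem:trunc}
Assume (A), and let all matrices be deterministic.
\begin{enumerate}
\item[(a)] $\E\|A\xi\|\le Cn^{-1/2}\|A\|_F$ for every $n\times n$ matrix $A$.
\item[(b)] The event $E=\{\max_j|a_n\xi_j|\le n^2\}$ fails with probability at most $n^{-3+o(1)}$. If $A$ is symmetric with zero diagonal, then $\E[(\xi^\top A\xi)^2;E]\le n^{-2+o(1)}\|A\|_F^2$.
\item[(c)] Let $P$ be an orthogonal projection with $\tau=\tr P/n\ge\tau_*$, and put $D=\sum_jP_{jj}t_j$. Then $D-\tau$, $\xi^\top P\xi-\tau$ and $\sum_j(P\xi)_j^4$ tend to $0$ in probability. Also $\P(D<\tau_*/2)\le e^{-c/\theta}$.
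\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hat\xi_j=\xi_j1_{\{t_j\le1\}}$. By \eqref{basic} and $\E X=0$,
\[
|\E\hat\xi_1|\le\E|\xi_1-\hat\xi_1|\le Cb,\quad \E\hat\xi_1^2\le1/n,\quad \E\hat\xi_1^4\le Cb,\quad \P(\hat\xi\ne\xi)\le C\theta .
\]
Thus $\E\|A\hat\xi\|^2\le C\|A\|_F^2/n$. The triangle inequality gives $\E\|A(\xi-\hat\xi)\|\le Cb\sqrt n\|A\|_F$. This proves (a).

For i.i.d.\ $x_j$ and a matrix $A$ with zero diagonal, centering and expanding gives
\[
\E(x^\top Ax)^2\le C\|A\|_F^2\big(\E x_1^2+n(\E x_1)^2\big)^2 .
\]
Apply this to $x_j=\xi_j1_{\{|a_n\xi_j|\le n^2\}}$. Since $|\E x_1|\le Cb$ and $\E[X^2\wedge n^4]=n^{o(1)}$, we obtain (b).

The sum $\sum_jP_{jj}(t_j\wedge1)\le D$ has mean $\tau$, and the second moments of its terms add up to $O(\theta)$. It equals $D$ with probability $1-O(\theta)$. So $D-\tau\cip0$, and (b) gives the same for $\xi^\top P\xi$. The exponential bound is Chernoff's bound, using $e^{-x}\le1-x+x^2/2$ for $x\ge0$. Finally, centering $\hat\xi$ and expanding gives $\E\sum_j(P\hat\xi)_j^4\le C(nb+n^{-1})\to0$.
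\end{proof}

The last two lemmas use the notation of Section~\ref{sec:proof}.

\begin{lemma}\label{lem:col}
Assume (A). For each fixed integer $k\ge2$, uniformly in $0\le i\le p$,
\[
\E w_1^k=i\,\E(-Z)^k+o(\theta).
\]
\end{lemma}

\begin{proof}
The case $i=0$ is trivial. Let $B'$ be as in \eqref{tik}, and let $v\in\mathbb R^i$ be the omitted first column. Define $G$ by applying the function $x\mapsto1/(x\vee\delta_n)$ to $B'B'^\top$. Put $g_l=G_{ll}$ and $\bar g=\tr G/n$.

W.o.p., $1/g_l$ is the squared distance from row $l$ of $B'$ to the span of the others. By Lemmas~\ref{lem:small} and \ref{lem:trunc}(c), $g_l$ has bounded moments and $\tau_ig_l\cip1$. By interlacing, replacing a column of $B'$ changes $\tr G$ by at most $2/\delta_n$. The Efron--Stein inequality then gives $\Var\bar g\le n^{-1+o(1)}$.

Let $f(x)=1/(\tau_i(1+x))-1$ for $x\ge0$, extended to the real line with uniformly bounded $C^4$ norm. The Sherman--Morrison formula gives $w_1=f(v^\top Gv)$ w.o.p. Put $A_l=g_l(v_l^2-1/n)$ and $\Sigma_l=A_1+\dots+A_l$. Since $\|G\|_F^2\le n^{1+o(1)}$, Lemma~\ref{lem:trunc}(b) yields
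\begin{equation}\label{w1}
\|w_1-f(\bar g+\Sigma_i)\|_{L^2}\le n^{-1/2+o(1)}=o(\sqrt\theta).
\end{equation}

Write $\E_G$ for expectation given $G$. Replace $v_l^2$ by $v_l^2\wedge1$, which has mean $1/n$, and use Taylor's formula and \eqref{basic}. For every $h$ with bounded $C^2$ norm, this gives
\begin{equation}\label{one}
\sup_x|\E_Gh(x+A_l)-h(x)|\le Cb(1+g_l^2)\|h\|_{C^2}.
\end{equation}
Telescoping shows that $\E f(\bar g+\Sigma_i)=\E f(\bar g)+O(\theta)$. By exchangeability $\E w_1=0$, so \eqref{w1} gives $\E f(\bar g)=o(\sqrt\theta)$. With the bound on $\Var\bar g$, we get $\|f(\bar g)\|_{L^2}=o(\sqrt\theta)$. In particular, $\tau_i(1+\bar g)\cip1$. Setting $f_0(x)=f(\bar g+x)-f(\bar g)$, we have
\begin{equation}\label{w2}
\|w_1-f_0(\Sigma_i)\|_{L^2}=o(\sqrt\theta).
\end{equation}

Take $h=f_0^k$, and put $h_l(x)=\E_Gh(x+A_l)-h(x)$. Applying \eqref{one} to $h,h',h''$ gives $\|h_l\|_{C^2}\le Cb(1+g_l^2)$. Telescoping twice, we find
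\[
\E h(\Sigma_i)=\sum_l\E h_l(\Sigma_{l-1})=\sum_l\E h(A_l)+O(\theta^2).
\]
Since $|h'(x)|\le C(|x|\wedge1)$, replacing each $A_l$ by $g_lv_l^2$ changes the last sum by $O(1/n)$. For $s\ge0$,
\[
f_0(g_ls)=-\frac s{1+s}\cdot\frac1{\tau_i(1+\bar g)}\cdot\frac{g_l(1+s)}{1+\bar g+g_ls}.
\]
The last factor lies between $1$ and $g_l/(1+\bar g)$. So the product of the last two factors is at most $C(1+g_l)$ and tends to $1$ in probability, uniformly in $s$. As $\E Z^k\le Cb$, we obtain
\[
\E f_0(\Sigma_i)^k=i\,\E(-Z)^k+o(\theta).
\]
The case $k=2$ gives $\|f_0(\Sigma_i)\|_{L^2}=O(\sqrt\theta)$. Now use \eqref{w2}, Cauchy--Schwarz, and the bound $|x^k-x'^k|\le C|x-x'|(|x|+|x'|)$ for bounded $x,x'$.
\end{proof}

\begin{lemma}\label{lem:Xi}
Assume (A). Put $r_j=n^{-1}\sum_k|d_j-d_k|$ and
\[
\Xi=\sum_{j:d_j>0}u_j^2\,d_j^{-1/16}\,(r_j+u_j^2+n^{-1}).
\]
Then $\E\,\Xi^2\to0$, uniformly in $0\le i<p$.
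\end{lemma}

\begin{proof}
By H\"older's inequality, $\Xi\le C\,\Xi_1^{1/16}\Xi_2^{15/16}$, where
\[
\Xi_1=\sum_{j:d_j>0}u_j^2/d_j\le n,\qquad \Xi_2=\sum_ju_j^2(r_j+u_j^2+n^{-1})\le3 .
\]
On $\{Q>\delta_n\}$ we have $u=P_i\xi/\sqrt Q$. There $\Xi_1=\|A\xi\|^2/Q$, where $A$ is $P_i$ with its nonzero rows normalized, so that $\|A\|_F^2\le n$. Lemmas~\ref{lem:small} and \ref{lem:trunc}(a) and Cauchy--Schwarz give $\E\,\Xi_1^{1/4}\le C$.

By Lemma~\ref{lem:col}, $\E r_j\to0$. Hence $\sum_jr_j(P_i\xi)_j^2\cip0$ by Lemma~\ref{lem:trunc}(a). With Lemma~\ref{lem:trunc}(c), this shows that $\Xi_2\cip0$. Therefore
\[
\E\,\Xi^2\le C\big(\E\,\Xi_1^{1/4}\big)^{1/2}\big(\E\,\Xi_2^{15/4}\big)^{1/2}\to0 .\qedhere
\]
\end{proof}

\end{document}
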